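\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mb}{\bar{\mu}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\den}{den}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title{On the Seifert fibered spaces obtained by $0$-surgery on a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden, Kim, Mark, and Park, and later Johnson, obstructed one sequence of small Seifert fibered spaces with first homology $\Z$ from being $0$-surgeries on knots in $S^3$. We treat general Seifert fibered spaces, from both the constructive and the obstructive side. For all coprime $k,l\geq 2$ and infinitely many $r$, we construct a hyperbolic knot whose $0$-surgery fibers over $S^2(kl,kr,lr)$. Thus the base of a small Seifert fibered $0$-surgery need not be one that occurs for a torus knot. We also prove that a Seifert fibered $0$-surgery has a vanishing Neumann--Siebenmann invariant, and that in the natural one-parameter families this invariant is governed by a non-zero homomorphism from a congruence subgroup to $\Z$. Consequently, once one singular fiber is fixed, almost no small Seifert fibered homology $S^1\times S^2$ is even homology cobordant to a $0$-surgery. The two methods together solve the realization problem in genus at most three.
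\end{abstract}

\maketitle

\section{Introduction}

Which Seifert fibered spaces are obtained by $0$-surgery on a knot in $S^3$? Few examples have been recorded on either side of this question.

On the positive side, Moser \cite{Mo} showed that $0$-surgery on the torus knot $T_{p,q}$ is Seifert fibered over $S^2(p,q,pq)$. Ichihara, Motegi, and Song \cite{IMS} found a sequence of hyperbolic examples, over the bases of this form with $q=p+2$. Hillman and Howie \cite{HH} record the knot $10_{132}$, as well as the composite knots $T_{p,q}\#-T_{p,q}$, which give four singular fibers. As far as we know, every example with three singular fibers in the literature has a base of the form $S^2(p,q,pq)$. Homology permits much more, namely $S^2(kl,kr,lr)$ for any pairwise coprime $k,l,r$.

On the negative side, Hedden, Kim, Mark, and Park \cite{HKMP} proved that the Heegaard Floer correction terms $d_{\pm1/2}$ never obstruct a Seifert fibered space. They introduced a sequence $N_j$ of small Seifert fibered spaces and excluded those with $j$ odd by means of the Rokhlin invariant. Johnson \cite{J} defined involutive correction terms, showed that a $0$-surgery $Y$ satisfies
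\begin{equation}\label{eq: johnson}
\underline{d}_{-1/2}(Y)\geq -\tfrac12 \qquad\text{and}\qquad \bar{d}_{1/2}(Y)\leq \tfrac12,
\end{equation}
and used this to exclude every $N_j$.

Our first result is that the pattern in the known examples is misleading.

\begin{thm*}[A]
Let $k,l\geq2$ be coprime and let $r$ be an integer with $|r|\geq 2$. Suppose that one of the following holds.
\begin{enumerate}
\item $kl$ is even, $(kl-1)r\equiv 1 \pmod{2k}$, and $(kl-1)r\equiv -1\pmod{2l}$.
\item $kl$ is odd, $r\equiv 2\pmod{k}$, and $r\equiv 1\pmod{l}$.
\end{enumerate}
Then there is a hyperbolic knot in $S^3$ whose $0$-surgery is Seifert fibered over $S^2(kl,k|r|,l|r|)$.
\end{thm*}

For every pair $k,l$, the congruences hold for all $r$ in an arithmetic progression. For instance, $(k,l,r)=(3,5,-4)$ gives the base $S^2(12,15,20)$.

For the obstruction we use the Neumann--Siebenmann invariant $\mb(Y,\s)$ of a plumbed 3-manifold with a spin structure. A 3-manifold with first homology $\Z$ has two spin structures, so a plumbed one has two such invariants.

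\begin{thm*}[B]
Let $Y$ be Seifert fibered over $S^2$ with Euler number zero, and let $W$ be a smooth compact spin 4-manifold with boundary $(Y,\s)$. Then $\sigma(W)/8-\mb(Y,\s)$ is an even integer, and
\[
-b^+(W)\leq \frac{\sigma(W)}{8}-\mb(Y,\s)\leq b^-(W).
\]
\end{thm*}

\begin{cor*}[C]
Let $Y$ be Seifert fibered with $H_1(Y;\Z)\cong\Z$.
\begin{enumerate}
\item If $Y$ is homology cobordant to $0$-surgery on a knot in $S^3$, then one of its two Neumann--Siebenmann invariants is zero.
\item If both invariants are positive, then $Y$ bounds no negative semi-definite spin 4-manifold.
\end{enumerate}
\end{cor*}

Theorem (B) carries over to $b_1=1$ an argument developed by Fukumoto and Furuta \cite{FF}, Saveliev \cite{Sa}, and Ue \cite{Ue} for integer and rational homology spheres. The main new point is that the resulting obstruction almost always applies. To state this, write $Y(x_1,\ldots,x_n)$ for the Seifert fibered space over $S^2$ with unnormalized Seifert invariants $x_i\in\Q$ (see section \ref{section: seifert}). We say that $E\subset\Q$ has \emph{density} $\delta$ if, among the fractions in $[0,1)$ with denominator at most $Q$, the proportion lying in $E$ tends to $\delta$ as $Q\to\infty$.

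\begin{thm*}[D]
Fix $x_3,\ldots,x_n\in\Q$ whose sum $c$ is not an integer, and for $x\in\Q$ let
\[
Y_x=Y(x,\,-x-c,\,x_3,\ldots,x_n).
\]
For every $B$, the set of $x$ for which $Y_x$ bounds a smooth spin 4-manifold with $b_2\leq B$ has density zero. In particular, so does the set of $x$ for which $Y_x$ is homology cobordant to $0$-surgery on a knot in $S^3$.
\end{thm*}

When $n=3$, the family $Y_x$ contains every small Seifert fibered homology $S^1\times S^2$ having a singular fiber with invariant $x_3$. For a set of $x$ of positive density, $Y_x$ has first homology $\Z$ and a fundamental group of weight one (Lemma \ref{lem: weight}), so the elementary obstructions do not account for Theorem (D).

A Seifert fibered homology $S^1\times S^2$ is a surface bundle over the circle, and we call the genus of the fiber its \emph{genus}. In low genus our construction and obstruction meet. For odd $q\geq3$, let $M_q=Y(\frac12,\frac1q,-\frac12-\frac1q)$, so that $N_j=M_{8j-1}$.

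\begin{thm*}[E]\hfill
\begin{enumerate}
\item $M_q$ is $0$-surgery on a knot in $S^3$ if and only if $q\leq5$. If $q\geq 7$, it bounds no negative semi-definite spin 4-manifold.
\item A Seifert fibered homology $S^1\times S^2$ of genus at most three is $0$-surgery on a knot in $S^3$ if and only if it is not $\pm M_7$.
\end{enumerate}
\end{thm*}

Finally, Corollary (C) reaches manifolds which the earlier obstructions do not.

\begin{thm*}[F]
For $j\geq1$, let $L_j=Y\big(\frac1{8j-1},\frac1{8j+1},-\frac{16j}{64j^2-1}\big)$. Then $H_1(L_j;\Z)\cong\Z$, the group $\pi_1(L_j)$ has weight one, both Rokhlin invariants of $L_j$ vanish, and $L_j$ satisfies \eqref{eq: johnson}. However, $L_j$ is not homology cobordant to $0$-surgery on any knot in $S^3$.
\end{thm*}

These results fall short of a full classification. We do not know whether the condition in Corollary (C)(1) is sufficient for small Seifert fibered spaces, and we do not prove the bound of four singular fibers expected in \cite{HH}.

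\subsection{Organization of the paper}
Section \ref{section: seifert} fixes conventions for Seifert fibered spaces and plumbings. Section \ref{section: spin} proves Theorem (B) and Corollary (C). In section \ref{section: method} we compute $\mb$ by walking on a subtree of the Farey graph, and we deduce Theorem (D). Section \ref{section: construction} contains the construction behind Theorem (A), and section \ref{section: examples} proves Theorems (E) and (F).

\section{Seifert fibered spaces and plumbings}\label{section: seifert}

\subsection{Notation/Conventions}
\begin{itemize}
\item Manifolds are smooth and oriented. Homology has $\Z$ coefficients unless we say otherwise.
\item Fractions are in lowest terms, and $\den(x)>0$ is the denominator of $x$.
\item $Y(x_1,\ldots,x_n)$ is the result of surgery on a $0$-framed unknot together with $n$ of its meridians, the $i$th having coefficient $-1/x_i$. We write $x_i=b_i/a_i$ with $a_i>0$, and put $e=\sum x_i$ and $N=\operatorname{lcm}(a_1,\ldots,a_n)$. The manifold depends only on $e$ and the classes of the $x_i$ modulo $\Z$. Negating every $x_i$ reverses its orientation.
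\item $T_i$ is the boundary of the $i$th surgery solid torus. We label the slopes on $T_i$ by $\Q\cup\{\infty\}$ so that filling along $s$ replaces $x_i$ by $s$. The regular fiber has slope $\infty$.
\item $[m_1,\ldots,m_k]=m_1-1/(m_2-\cdots-1/m_k)$.
\end{itemize}

\subsection{Algebraic topological properties}

\begin{lem}\label{lem: homology}
Let $Y=Y(x_1,\ldots,x_n)$. If $e\neq0$, then $|H_1(Y)|=|e|a_1\cdots a_n$. Moreover, $H_1(Y)\cong\Z$ if and only if $e=0$ and $a_1\cdots a_n=N^2$.
\end{lem}

\begin{proof}
The group $H_1(Y)$ has generators $h,c_1,\ldots,c_n$ and relations $a_ic_i=b_ih$ and $\sum c_i=0$. The first claim is the calculation of a determinant. If $e=0$, then $h\mapsto1$, $c_i\mapsto x_i$ identifies $H_1(Y)/\mathrm{Tors}$ with $\frac1N\Z$. Hence $H_1(Y)/\langle h\rangle$ has order $N|\mathrm{Tors}|$. From the presentation, its order is also $a_1\cdots a_n/N$.
\end{proof}

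Every Seifert fibered homology $S^1\times S^2$ has this form. Indeed, the first homology of the base surface must be cyclic, and a base $\mathbb{RP}^2$ gives a rational homology sphere. Such a manifold fibers over the circle with monodromy of order $N$, and its genus $g$ satisfies
\begin{equation}\label{eq: genus}
2g-2=N\Big(n-2-\sum 1/a_i\Big).
\end{equation}

\begin{lem}\label{lem: weight}
If $\den(x)$ and $\den(c)$ are coprime, then $Y(x,-x-c,c)$ has first homology $\Z$ and its fundamental group has weight one.
\end{lem}

\begin{proof}
Here $a_2=a_1a_3=N$, so Lemma \ref{lem: homology} applies. Killing the core of the second solid torus kills $h$ and $c_2$. What remains is $\langle c_1,c_3\mid c_1^{a_1},c_3^{a_3},c_1c_3\rangle$, which is trivial.
\end{proof}

\subsection{Plumbings from Farey paths}\label{subsection: plumbings}
The \emph{Farey graph} has vertex set $\Q\cup\{\infty\}$, with $b/a$ adjacent to $b'/a'$ when $ab'-a'b=\pm1$. For each $i$, choose a path $s_0,\ldots,s_k=x_i$ in this graph which starts at an integer and avoids $\infty$. There are integers $m_1,\ldots,m_k$ such that
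\[
s_j=s_0-1/[m_1,\ldots,m_j]\qquad(1\leq j\leq k).
\]
By slam dunks, $Y$ bounds the star-shaped plumbing $P$ whose $i$th leg has weights $m_1,\ldots,m_k$ and whose central weight is the sum of the $n$ starting integers. On $T_i$, the circle fiber over the central vertex has slope $\infty$, and the circle fiber over the $j$th vertex of the leg has slope $s_{j-1}$.

Let $D_j$ be the $j$th leading principal minor of the matrix of a leg, with $D_0=1$. Then $s_j-s_{j-1}=-1/(D_{j-1}D_j)$. Splitting off the legs over $\Q$ leaves the rank one form $(e)$. Therefore
\begin{equation}\label{eq: signature}
\sigma(P)=\sgn(e)-\sum_{\text{legs}}\ \sum_j\sgn(s_j-s_{j-1}).
\end{equation}
(Compare Kirby and Melvin \cite{KM}.) We can always choose increasing paths. So if $e=0$, both $Y$ and $-Y$ bound negative semi-definite plumbings.

\subsection{The Neumann--Siebenmann invariant}
Let $P$ be a plumbing of spheres along a tree, and let $\s$ be a spin structure on $\partial P$. The obstruction to extending $\s$ over $P$ is dual to the sum of a unique set of vertex spheres, the \emph{Wu set}. Thus $\s$ extends over the complement of these spheres, and a vertex lies in the Wu set exactly when $\s$ fails to extend over a disk fiber of its bundle.

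The sum $w$ of the Wu spheres is characteristic, so each Wu vertex has an even number of Wu neighbors. A forest in which all degrees are even has no edges. Hence the Wu spheres are disjoint. Following Neumann \cite{N} and Siebenmann \cite{Si}, we set
\[
\mb(\partial P,\s)=\frac{\sigma(P)-w^2}{8}.
\]
This number is independent of the plumbing, changes sign with the orientation, and reduces modulo $2$ to the Rokhlin invariant. We only use independence among the plumbings of section \ref{subsection: plumbings}. These are related by blow-ups and blow-downs, which preserve $\sigma(P)-w^2$.

\section{Spin filling constraints and the $0$-surgery obstruction}\label{section: spin}

For a closed spin 4-orbifold $Z$, let $\ind(Z)$ be the complex index of its Dirac operator. It is even and changes sign with the orientation. We use the orbifold version of the $10/8$ inequality.

\begin{thm}[See \cite{FF}]\label{thm: FF}
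If $Z$ is a closed connected spin 4-orbifold with isolated singular points and $\ind(Z)>0$, then $\ind(Z)\leq b^+(Z)-1$.
\end{thm}

No assumption on $b_1$ is needed, since spin surgery on loops makes $b_1=0$ without changing $b^{\pm}$ or the index. The next lemma is known (compare \cite{Sa}), and we include a short proof.

\begin{lem}\label{lem: index}
Let $X$ be a closed 4-manifold containing disjoint spheres $S_j$ of non-zero square. Suppose their complement has a spin structure which extends over none of them. Collapsing each $S_j$ to a point gives a spin orbifold $Z$ with
\[
\ind(Z)=\frac18\Big(\sum S_j^2-\sigma(X)\Big).
\]
\end{lem}

\begin{proof}
Each new point has a neighborhood which is a cone on a lens space, and every spin structure on a lens space extends to an orbifold spin structure on the cone. By Kawasaki's index theorem \cite{Ka}, applied to the Dirac and signature operators, $\ind(Z)+\sigma(Z)/8$ is a sum of local terms. So the two sides of the formula differ by $\sum\epsilon(S_j^2)$ for some function $\epsilon$. This function satisfies $\epsilon(-m)=-\epsilon(m)$, and $\epsilon(1)=0$ because a sphere of square $1$ collapses to a smooth point.

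For $m\geq1$, blow up the $m$th Hirzebruch surface at a point of its negative section. The result has signature $-1$ and contains disjoint spheres of squares $m$ and $-m-1$ whose union is characteristic. The associated orbifold has $b_2=1$, so its index is zero by Theorem \ref{thm: FF}. Hence $\epsilon(m)=\epsilon(m+1)$, and $\epsilon$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem (B)]
Let $P$ be a negative semi-definite plumbing bounded by $Y$. After a blow-up if necessary, $P$ has more than one vertex, and then all its weights are negative. Put $X=P\cup_Y-W$. Since $b_1(Y)=1$, the image of $H_2(P;\Q)\oplus H_2(W;\Q)$ has codimension at most one in $H_2(X;\Q)$. Therefore $b^+(X)\leq b^-(W)+1$.

The spin structure of $W$ extends over the complement in $X$ of the Wu spheres of $(P,\s)$. Collapse these spheres. By Lemma \ref{lem: index} and additivity of the signature, the resulting orbifold has index
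\[
\frac{w^2-\sigma(P)+\sigma(W)}8=\frac{\sigma(W)}8-\mb(Y,\s).
\]
This number is even, and it is at most $b^-(W)$ by Theorem \ref{thm: FF}. Since $-Y$ also bounds a negative semi-definite plumbing, we may apply the same argument to $-W$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary (C)]
For (1), glue the homology cobordism to the trace of the $0$-surgery. The result is a spin 4-manifold with $b^+=b^-=0$, so Theorem (B) gives $\mb(Y,\s)=0$ for the induced spin structure. For (2), a spin filling with $b^+=0$ would give $\mb(Y,\s)\leq\sigma(W)/8\leq0$.
\end{proof}

\section{Calculation method}\label{section: method}

\subsection{A formula for $\mb$}
We say that $b/a\in\Q\cup\{\infty\}$ has \emph{type} $0$ if $b$ is even, type $\infty$ if $a$ is even, and type $1$ otherwise. Each Farey triangle has one vertex of each type. The principal congruence subgroup $\Gamma(2)\subset\PSL_2(\Z)$ preserves types.

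For $\kappa\in\{0,1,\infty\}$, let $\mathcal{T}_\kappa$ be the graph obtained from the Farey graph by deleting the vertices of type $\kappa$. It is connected, because a path through a deleted vertex can be rerouted through the neighbors of that vertex. It has no cycles, because an embedded cycle in the Farey graph passes through all three vertices of some triangle. So $\mathcal{T}_\kappa$ is a tree.

\begin{defn}
Put $\omega(s,s')=\sgn(s'-s)$ for $s,s'\in\Q$, and put $\omega(s,s')=0$ if either argument is $\infty$. For a vertex $x$ of $\mathcal{T}_\kappa$, let $S_\kappa(x)$ be the sum of $\omega$ over the edges of the path in $\mathcal{T}_\kappa$ from the base vertex to $x$. The base vertex is $\infty$ if $\kappa\neq\infty$, and it is $0$ if $\kappa=\infty$.
\end{defn}

In words, $S_\kappa(x)$ counts steps to the right minus steps to the left. Note that $S_\kappa(-x)=-S_\kappa(x)$.

Now let $\s$ be a spin structure on $Y=Y(x_1,\ldots,x_n)$. Its restriction to $T_i$ extends over a solid torus. So the associated quadratic form on $H_1(T_i;\Z/2)$ takes the value $1$ on exactly one class. We record this class as a type $\kappa_i$. The spin structure on $T_i$ extends over the solid torus with meridian $s$ if and only if $s$ is not of type $\kappa_i$. In particular, $x_i$ is a vertex of $\mathcal{T}_{\kappa_i}$.

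\begin{prop}\label{prop: formula}
Either every $\kappa_i$ is $\infty$, or none is and an even number of them are $0$. In both cases,
\[
8\mb(Y,\s)=\sgn(e)-\sum_{i=1}^nS_{\kappa_i}(x_i).
\]
\end{prop}

\begin{proof}
Consider any plumbing as in section \ref{subsection: plumbings}. A neighborhood of a disk fiber is a 2-handle attached to $Y$ along the circle fiber, with the framing given by $T_i$. The spin structure extends over this handle unless the slope of the circle has type $\kappa_i$. So a vertex is in the Wu set exactly when its fiber has type $\kappa_i$. Applying this to the central vertex shows that if one $\kappa_i$ is $\infty$, then all are.

Now build the $i$th leg from the path which defines $S_{\kappa_i}(x_i)$, omitting its initial vertex if that is $\infty$. No vertex of a leg is then in the Wu set. If all $\kappa_i=\infty$, the Wu set consists of the central vertex, which has weight $0$. Otherwise the Wu set is empty, so the central weight is even. In this case the $i$th path starts at an odd integer exactly when $\kappa_i=0$, which gives the parity claim. In both cases $w^2=0$, and the formula follows from \eqref{eq: signature}.
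\end{proof}

Since $H_1(Y)$ is generated by curves on the $T_i$, the types $\kappa_i$ determine $\s$.

\subsection{A homomorphism on a congruence subgroup}

\begin{lem}\label{lem: cocycle}
For $\gamma\in\Gamma(2)$, the function
\[
x\mapsto S_\kappa(\gamma x)-S_\kappa(x)-\omega(x,\gamma^{-1}\infty)
\]
is constant on the vertices of $\mathcal{T}_\kappa$.
\end{lem}

\begin{proof}
The quantity $\omega(s,s')+\omega(s',z)+\omega(z,s)$ is $\pm1$ according to the cyclic order of $s,s',z$, and it is $0$ if two of them coincide. It is therefore invariant under $\gamma$. Taking $z=\gamma^{-1}\infty$ gives
\[
\omega(\gamma s,\gamma s')-\omega(s,s')=\omega(s',z)-\omega(s,z).
\]
So the function takes the same value at the two ends of any edge of $\mathcal{T}_\kappa$.
\end{proof}

For $z\in\Q$, define the parabolic transformation $P_{z,t}$ fixing $z$ by
\[
\frac1{P_{z,t}(x)-z}=\frac1{x-z}+t.
\]
It lies in $\Gamma(2)$ whenever $2\den(z)^2$ divides $t$.

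\begin{lem}\label{lem: parabolic}
Fix a vertex $x$ of $\mathcal{T}_\kappa$, and let $t\to+\infty$ through multiples of $2\den(z)^2$. Then
\[
S_\kappa(P_{z,t}(x))=
\begin{cases}
-t/\den(z)^2+O(1)&\text{if $z$ has type $\kappa$,}\\
O(1)&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem: cocycle}, it suffices to check this for one vertex $x$. If $z$ does not have type $\kappa$, take $x=z$. Otherwise take a finite Farey neighbor $x>z$ of $z$. The points $P_{z,\,j\den(z)^2}(x)$, for $j=0,1,2,\ldots$, are consecutive neighbors of $z$. They form a decreasing path in $\mathcal{T}_\kappa$, along which $S_\kappa$ drops by one at each step.
\end{proof}

Fix $c\in\Q\setminus\Z$ and two types $\kappa,\kappa'$. Let $\tau(x)=x+c$, and let
\[
\Gamma=\Gamma(2)\cap\tau^{-1}\Gamma(2)\tau.
\]
This is a congruence subgroup of $\PSL_2(\Z)$. Let $\mathcal{D}\subset\Q\cup\{\infty\}$ be the set of $x$ such that $x$ is not of type $\kappa$ and $x+c$ is not of type $\kappa'$. This set is $\Gamma$-invariant. On it we define
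\[
F(x)=S_\kappa(x)-S_{\kappa'}(x+c).
\]

\begin{prop}\label{prop: homomorphism}
If $\mathcal{D}$ is non-empty, there is a non-zero homomorphism $\psi:\Gamma\to\Z$ such that $F(\gamma x)=F(x)+\psi(\gamma)$ for all $\gamma\in\Gamma$ and $x\in\mathcal{D}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem: cocycle} to $\gamma$ and $S_\kappa$, and also to $\tau\gamma\tau^{-1}$ and $S_{\kappa'}$. The two correction terms are $\omega(x,\gamma^{-1}\infty)$ and $\omega(x+c,\gamma^{-1}\infty+c)$, which are equal. Hence $\psi(\gamma)=F(\gamma x)-F(x)$ does not depend on $x$. It follows that $\psi$ is a homomorphism.

Let $z$ be $0$, $1$, or $1/2$ according as $\kappa$ is $0$, $1$, or $\infty$. Then $z$ has type $\kappa$, and $\den(z+c)\neq\den(z)$ because $c\notin\Z$. Since $\tau P_{z,t}\tau^{-1}=P_{z+c,t}$, the element $P_{z,t}$ lies in $\Gamma$ for all sufficiently divisible $t$. Lemma \ref{lem: parabolic} gives
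\[
\psi(P_{z,t})=t\left(\frac{\epsilon}{\den(z+c)^2}-\frac1{\den(z)^2}\right)+O(1)
\]
for some $\epsilon\in\{0,1\}$. The coefficient of $t$ is non-zero, so $\psi\neq0$.
\end{proof}

\subsection{Density}
We need the following standard form of the equidistribution of cusps.

\begin{thm}[See \cite{Go}, \cite{He}]\label{thm: counting}
Let $\Lambda\subset\PSL_2(\Z)$ have finite index and let $x\in\Q$. Let $w$ be the index of the stabilizer of $x$ in $\Lambda$ inside its stabilizer in $\PSL_2(\Z)$. Then the orbit $\Lambda x$ has density $w/[\PSL_2(\Z):\Lambda]$.
\end{thm}

\begin{proof}[Proof of Theorem (D)]
Suppose $Y_x$ bounds a spin 4-manifold with $b_2\leq B$, and let $\s$ be the induced spin structure. By Theorem (B), $|\mb(Y_x,\s)|\leq2B$. By Proposition \ref{prop: formula},
\[
-8\mb(Y_x,\s)=S_{\kappa_1}(x)-S_{\kappa_2}(x+c)+\sum_{i\geq3}S_{\kappa_i}(x_i).
\]
The last sum is bounded independently of $x$. So $x$ lies in one of finitely many level sets of one of the nine functions $F$. As $\Gamma$ has finitely many orbits on $\Q\cup\{\infty\}$, it suffices to show that each set
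\[
E=\{y\in\Gamma x\mid F(y)=F(x)\}
\]
has density zero.

By Proposition \ref{prop: homomorphism}, $E$ is the orbit of $x$ under $\ker\psi$, and the stabilizer of $x$ in $\Gamma$ lies in $\ker\psi$. Since $\psi\neq0$, for every $m\geq1$ there is a subgroup $\Gamma_m$ of index $m$ in $\Gamma$ which contains $\ker\psi$. Then $E\subset\Gamma_mx$, and $x$ has the same stabilizer in $\Gamma_m$ as in $\Gamma$. By Theorem \ref{thm: counting}, the density of $\Gamma_mx$ is $1/m$ times that of $\Gamma x$. Letting $m\to\infty$ proves the first statement. The second is the case $B=1$.
\end{proof}

\section{Constructing Seifert fibered $0$-surgeries}\label{section: construction}

The construction uses a single crossing change which turns one small Seifert fibered space into another. Moves of this kind appear in the work of Casson and Harer \cite{CH} and of Eudave-Mu\~noz \cite{EM}, and we expect our knots to belong to the families in \cite{EM}. What we add is the analysis at Euler number zero, where the order of the new first homology becomes a perfect square which is easy to make equal to one.

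\begin{prop}\label{prop: construction}
Let $u=b_1/a_1$, $v=b_2/a_2$, and $w=b_3/a_3$ be non-integers with $u+v+w=1$ and $u,v\neq\frac12$. Suppose that
\begin{enumerate}
\item $Y=Y(u,v,w-1)$ has first homology $\Z$,
\item $|u-v|=1/N$, and
\item one of $a_1-2b_1$, $a_2-2b_2$, $b_3$ equals $\pm1$.
\end{enumerate}
Then $Y$ is $0$-surgery on a knot in $S^3$.
\end{prop}

\begin{proof}
The manifold $Y$ is surgery on a $(-1)$-framed unknot and three meridians with coefficients $-1/u$, $-1/v$, $-1/w$. Blow down the unknot. We obtain the closure of the positive full twist
\[
(\sigma_1\sigma_2)^3=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2,
\]
with coefficients $1-1/u$, $1-1/v$, $1-1/w$ on its three strands.

Let $C$ be a crossing circle for the first crossing, chosen so that the two strands pass through its disk in opposite directions. Performing $-1$ surgery on $C$ changes this positive crossing to a negative one and adds $1$ to each of the first two coefficients. The new link is the closure of $\sigma_2\sigma_1^2\sigma_2$. Its third component is an unknot, and the other two are meridians of that unknot. So an integral surgery on $C\subset Y$ produces
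\[
Z=Y\Big(\frac{u}{1-2u},\ \frac{v}{1-2v},\ 1-\frac1w\Big).
\]

Put $\alpha=1-2u$ and $\beta=1-2v$, so that $\alpha+\beta=2w$. The three denominators of $Z$ are
\[
|a_1\alpha|=|a_1-2b_1|,\qquad |a_2\beta|=|a_2-2b_2|,\qquad |a_3w|=|b_3|.
\]
The sum of its Seifert invariants is
\[
\frac1{2\alpha}+\frac1{2\beta}-\frac2{\alpha+\beta}=\frac{(\alpha-\beta)^2}{2\alpha\beta(\alpha+\beta)}=\frac{(u-v)^2}{\alpha\beta w}.
\]
By Lemma \ref{lem: homology} and hypotheses (1) and (2),
\[
|H_1(Z)|=a_1a_2a_3(u-v)^2=N^2(u-v)^2=1.
\]
By (3), $Z$ has at most two singular fibers, so it is a union of two solid tori. Hence $Z=S^3$, and $Y$ is a surgery on the knot dual to $C$. The slope is $0$ because $H_1(Y)$ is infinite.
\end{proof}

\begin{lem}\label{lem: hyperbolic}
If $0$-surgery on $K$ is Seifert fibered over $S^2(kl,kr,lr)$ with $k,l,r\geq2$, then $K$ is hyperbolic.
\end{lem}

\begin{proof}
Let $Y$ be the surgered manifold. Its base is a hyperbolic triangle orbifold. So $Y$ is irreducible, contains no incompressible torus, and has a unique Seifert fibration. No two multiplicities are coprime, so $K$ is neither the unknot nor a torus knot \cite{Mo}.

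Suppose $K$ is a satellite, lying in a knotted solid torus $V$ with core $J$ and winding number $\nu\geq0$. Since $Y$ fibers over the circle, $K$ is fibered \cite{G1}. The commutator subgroup of the knot group is then free and cannot contain $\pi_1(\partial V)$, so $\nu\neq0$. Let $V'$ be the result of the surgery on $V$. Then $H_1(V')\cong\Z\oplus\Z/\nu$, and the longitude of $J$ is torsion in this group.

The torus $\partial V$ compresses in $Y$, and it must do so in $V'$. Thus $V'=(S^1\times D^2)\#M$ for some closed $M$, and $Y=S^3_0(J)\#M$. Irreducibility forces $M=S^3$. So $V'$ is a solid torus and $\nu=1$. By Gabai's theorem \cite{G2}, a knot in a solid torus which lies in no ball and has a non-trivial solid torus surgery is a closed braid. A closed braid of winding number one is the core of $V$, a contradiction. By Thurston's theorem, $K$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
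Put $R=klr$. We will choose an integer $m$ and take
\[
u=\frac mR,\qquad v=\frac{m-1}R,\qquad w=\frac{R-2m+1}R.
\]

In case (1), let $m=((kl-1)r+1)/2$. Then $l$ divides $m$, $k$ divides $m-1$, and $R-2m+1=r$. Here $w=1/kl$, so $b_3=1$.

In case (2), let $m=r(kl+1)/2$. Then $r$ divides $m$. The odd number $k$ divides $2(m-1)=R+r-2$, and hence divides $m-1$. Finally, $l$ divides $R-2m+1=1-r$. Here $a_1=kl$ and $b_1=(kl+1)/2$, so $a_1-2b_1=-1$.

In either case, the three numerators sum to $R$ and two of them are consecutive. So a prime dividing $R$ divides at most one of them. Their greatest common divisors with $R$ are therefore pairwise coprime, and their product divides $R$. These divisors are multiples of $k$, $l$, $|r|$ in some order, so they equal $k$, $l$, $|r|$. The denominators of $u,v,w$ are thus $kl$, $k|r|$, $l|r|$ in some order. It follows that $N=|R|$ and $a_1a_2a_3=N^2$.

All the hypotheses of Proposition \ref{prop: construction} now hold, and the resulting knot is hyperbolic by Lemma \ref{lem: hyperbolic}.
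\end{proof}

\begin{exmp}
For $(k,l,r)=(3,5,-4)$ we get $(u,v,w)=(\frac8{15},\frac{11}{20},-\frac1{12})$, and the crossing change produces $Y(-8,-\frac{11}2,13)=S^3$. The degenerate choice $(k,l,r)=(3,1,5)$ gives $(\frac23,\frac35,-\frac4{15})$. Up to orientation, this is the Ichihara--Motegi--Song manifold studied in \cite{J}.
\end{exmp}

\section{Examples and classification in low genus}\label{section: examples}

\subsection{The manifolds $M_q$}
Suppose $\kappa\neq\infty$ and $s$ is an integer not of type $\kappa$. If $x=s-1/[m_1,\ldots,m_k]$ with all $m_j$ even and non-zero, then the convergents form a path in $\mathcal{T}_\kappa$, and $-S_\kappa(x)=\sum\sgn(m_j)$.

For odd $m\geq5$, let $f(m)$ be the sum of the signs in the even expansion of $m/4$:
\[
\begin{array}{c|cccc}
m&8t-3&8t-1&8t+1&8t+3\\\hline
m/4&[2t,2,2,2]&[2t,4]&[2t,-4]&[2t,-2,-2,-2]\\
f(m)&4&2&0&-2
\end{array}
\]

\begin{prop}\label{prop: Mq}
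For odd $q\geq7$, the Neumann--Siebenmann invariants of $M_q$ are $\lfloor(q+5)/8\rfloor$ and $\lfloor(q+1)/8\rfloor$.
\end{prop}

\begin{proof}
Since $\frac12$ has type $\infty$ and $\frac1q$ has type $1$, the two spin structures have types $(0,0,1)$ and $(1,0,0)$. The path $\infty,1,\frac12,\ldots,\frac1q$ gives $S_0(\frac12)=-1$ and $S_0(\frac1q)=1-q$. Also $S_1(\frac12)=1$. For $x_3=-\frac12-\frac1q$ we have
\[
x_3=0-\frac1{[2,\frac{q+2}4]}=-1-\frac1{[-2,\frac{q-2}4]}.
\]
Hence $-S_1(x_3)=1+f(q+2)$ and $-S_0(x_3)=-1+f(q-2)$. By Proposition \ref{prop: formula}, the two values of $8\mb$ are $q+1+f(q+2)$ and $q-3+f(q-2)$. The table converts these to the stated form.
\end{proof}

\subsection{Genus at most three}

\begin{proof}[Proof of Theorem (E)]
For $q\geq7$, both invariants in Proposition \ref{prop: Mq} are positive. So Corollary (C) gives all the negative statements. Since $M_3$ and $M_5$ have genus one and two, it remains to realize every Seifert fibered homology $S^1\times S^2$ of genus at most three other than $\pm M_7$. By taking mirrors, we may ignore orientations.

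Let $n$ be the number of singular fibers. If $n\leq2$, the manifold is $S^1\times S^2$, which comes from the unknot. In general, $e=0$ implies that the highest power of a prime dividing $N$ divides at least two of the $a_i$. Since $\prod a_i=N^2$, that prime divides no other $a_i$.

Suppose $n\geq4$. Then $n-2-\sum1/a_i\geq\frac13$, so \eqref{eq: genus} gives $N\leq12$. Thus $N$ has exactly two prime factors and the base is $S^2(p,p,q,q)$, with genus $(p-1)(q-1)$. Only $S^2(2,2,3,3)$ occurs. There is one manifold with $e=0$ over this base, and it is $0$-surgery on the square knot \cite{HH}.

Suppose $n=3$. The base is $S^2(kl,kr,lr)$ with $k,l,r$ pairwise coprime, and $2g-2=klr-k-l-r$. This is at least $20$ if $k,l,r\geq2$. So we may take $r=1$, and then $\{k,l\}$ is $\{2,3\}$, $\{2,5\}$, $\{3,4\}$, or $\{2,7\}$. By partial fractions, the unoriented manifold is determined by the invariant $\pm b/kl$ modulo $\Z$ of its fiber of multiplicity $kl$. The value $b=1$ gives $0$-surgery on $T_{k,l}$. The remaining invariants are $\frac3{10}$, $\frac5{12}$, $\frac3{14}$, and $\frac5{14}$. The last gives $M_7$. The other three are realized by Proposition \ref{prop: construction} with
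\[
(u,v,w)=\big(\tfrac3{10},\tfrac15,\tfrac12\big),\qquad\big(\tfrac13,\tfrac14,\tfrac5{12}\big),\qquad\big(\tfrac27,\tfrac3{14},\tfrac12\big).\qedhere
\]
\end{proof}

\subsection{Comparison with the involutive obstruction}

\begin{prop}\label{prop: comparison}
Let $Y$ be a Seifert fibered homology $S^1\times S^2$ over $S^2(p,q,pq)$. If one of its Neumann--Siebenmann invariants is $\leq0$ and one is $\geq0$, then $Y$ satisfies \eqref{eq: johnson}.
\end{prop}

\begin{proof}
Write $Y=Y(x_1,x_2,x_3)$ with $\den(x_3)=pq$, and choose $\s$ with $\mb(Y,\s)\leq0$. Let $x_3'<x_3$ be a finite neighbor of $x_3$ in $\mathcal{T}_{\kappa_3}$, and let $M=Y(x_1,x_2,x_3')$. Then $e(M)=-1/(pq\den(x_3'))$. So $M$ is a Seifert fibered homology sphere bounding a negative definite plumbing, and $Y$ is $0$-surgery on a fiber of $M$. The spin structure of $M$ has the same types as $\s$, and $S_{\kappa_3}(x_3')=S_{\kappa_3}(x_3)-1$. Proposition \ref{prop: formula} therefore gives $\mb(M)=\mb(Y,\s)$.

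Dai and Manolescu \cite{DM} proved that $\underline{d}(M)=-2\mb(M)$ for such $M$. Johnson \cite[Theorem (B)]{J} proved that $\underline{d}_{-1/2}(Y)\geq\underline{d}(M)-\frac12$ whenever $Y$ is $0$-surgery on a knot in a homology sphere $M$. Together these give $\underline{d}_{-1/2}(Y)\geq-\frac12$. The other inequality follows by applying this to $-Y$, since $\bar{d}_{1/2}(Y)=-\underline{d}_{-1/2}(-Y)$ by \cite{J}.
\end{proof}

\begin{proof}[Proof of Theorem (F)]
The claims about homology and weight follow from Lemma \ref{lem: weight}. Put $m=4j$. The Seifert invariants of $L_j$ are then $\frac1{2m-1}$, $\frac1{2m+1}$, and $x_3=-\frac{4m}{4m^2-1}$. They have types $1$, $1$, $0$, so the two spin structures have types $(0,0,1)$ and $(\infty,\infty,\infty)$.

For the first, $S_0(\frac1{2m-1})=2-2m$ and $S_0(\frac1{2m+1})=-2m$. The path $\infty,0,-\frac1m,x_3$ gives $S_1(x_3)=-2$. Hence $8\mb=4m$.

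For the second, $S_\infty(\frac1{2m\pm1})=1$. The path
\[
0,\ -\frac1{m-1},\ -\frac2{2m-1},\ \ldots,\ -\frac{4m}{4m^2-1}
\]
has one step to the left followed by $4m-1$ steps to the right. So $S_\infty(x_3)=4m-2$, and $8\mb=-4m$.

The two invariants of $L_j$ are therefore $2j$ and $-2j$. They are even, so both Rokhlin invariants vanish. They have opposite signs, so \eqref{eq: johnson} holds by Proposition \ref{prop: comparison}. Neither is zero, so Corollary (C) completes the proof.
\end{proof}

\end{document}
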